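\documentclass{article}

\usepackage{amsthm, amssymb, amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem*{defn}{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\title{On the Number of Imaginary Quadratic Fields with an Ideal Class of Given Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a new lower bound for the number of imaginary quadratic fields of discriminant at most $X$ in absolute value whose class group has an element of order $g$. For odd $g\geq 5$ the bound is $\Omega(X^{1/2+55/(27g+1)-\epsilon})$, improving on Soundararajan's exponent $1/2+3/(2g+2)$. There is a similar improvement for every even $g\geq 10$. The main step is to solve $n^2+dt^2=m^g$ when $t^2$ is larger than the range available to $n$. This takes us past the exponent $1/2+2/g$, where the classical construction runs out of solutions. To pass from solutions to distinct fields we use Vojta's height inequality, from a recent preprint of OpenAI. The rest of the argument is independent of it.
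\end{abstract}

\section{Introduction}

The heuristics of Cohen and Lenstra \cite{CL} describe how the class groups of quadratic fields ought to be distributed. For an integer $g\geq 2$, let $\cN_g(X)$ be the number of imaginary quadratic fields $K$, of discriminant $D$ with $|D|\leq X$, whose class group $\Cl(K)$ has an element of order $g$. These fields are expected to have positive density for every $g$. For odd primes the prediction is the following.

\begin{conj}\label{CLConj} {\em (Cohen--Lenstra)}
If $g$ is an odd prime, then
$$
\cN_g(X)\sim \frac{3}{\pi^2}\Bigl(1-\prod_{i\geq 1}(1-g^{-i})\Bigr)X.
$$
\end{conj}

Positive density is known when $g$ is a power of $2$, by work of Smith \cite{Smith}. For general $g$ the known lower bounds are far smaller. To state them, we put
$$
k=\begin{cases} g & \textrm{if $g$ is odd,}\\ g/2 & \textrm{if $g$ is even.}\end{cases}
$$
Nagell \cite{Nagell} and Ankeny and Chowla \cite{AC} showed that $\cN_g(X)$ is unbounded, and Murty \cite{Murty} obtained the exponent $1/2+1/g$. Soundararajan \cite{Sound} then proved that
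\begin{equation}\label{soundEq}
\cN_g(X)=\begin{cases}\Omega(X^{1/2+3/(2k+2)-\epsilon}) & \textrm{if $k\geq 3$ is odd,}\\ \Omega(X^{1/2+1/k-\epsilon}) & \textrm{if $k$ is even.}\end{cases}
\end{equation}
Heath-Brown \cite{HB3} raised the exponent to $9/10$ for $g=3$, and Beckwith \cite{Beckwith} obtained \eqref{soundEq} with congruence conditions on $D$. We know of no improvement of \eqref{soundEq} in the literature when $k\geq 5$ and $g$ is not a power of $2$.

We improve these bounds for every $k\geq 5$, which covers all $g$ other than $2,3,4,6$ and $8$. Throughout, $F=\Omega(G)$ and $F\gg G$ both mean that $F\geq cG$ for some $c>0$ once $X$ is large. Estimates involving $\epsilon$ are asserted for each $\epsilon>0$, and constants may depend on $g$, on $\epsilon$ and on the parameter $\delta$ below. Set
$$
\kappa=\frac{55}{27k+1}.
$$

\begin{thm}\label{mainThm}
If $k\geq 5$, then $\cN_g(X)=\Omega(X^{1/2+\kappa-\epsilon})$.
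\end{thm}

For $g=5,7,11$ the exponents $3/4$, $11/16$, $5/8$ of \eqref{soundEq} become $123/136$, $15/19$, $102/149$. Conjecture \ref{CLConj} itself remains open.

Like Murty and Soundararajan, we produce ideal classes from the equation
\begin{equation}\label{normEq}
n^2+dt^2=N,\qquad N=\lambda m^k,\quad \lambda=g/k\in\{1,2\}.
\end{equation}
Each $m$ should account for about $X^{1/2}$ fields $\Q(\sqrt{-d})$ with $d\leq X$, so we want $m$ to be as large as possible. There are two obstacles.

The first is that different values of $m$ might give the same fields. This is what limits \eqref{soundEq}. It disappears given the bound $|\Cl(K)[g]|=O(|D|^\epsilon)$, which in turn follows from Vojta's height inequality, proved in the recent preprint \cite{OAI}. Theorem \ref{mainThm} depends on that preprint through this bound and in no other way.

The second obstacle is the existence of solutions. For a given $t$ we need a square root of $N$ modulo $t^2$ that is smaller than $N^{1/2}$, and $t^2$ has size at least about $N/X$. Once $N$ is much larger than $X^2$, most $t$ have no such root. The classical count therefore stops at $m=X^{2/k}$, and gives the exponent $1/2+2/k$ even with the best possible bound on torsion. Since $\kappa>2/k$, the next Theorem passes this point. It does not use \cite{OAI}.

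\begin{thm}\label{primeThm}
Let $k\geq 5$ and $\delta>0$. Uniformly for primes $m$ with
\begin{equation}\label{rangeEq}
X^{2/k}\leq m\leq X^{\kappa-\delta},
\end{equation}
there are $\Omega(X^{1/2-\epsilon})$ imaginary quadratic fields with $|D|\leq X$ in which $m$ splits into two prime ideals whose classes have order exactly $g$.
\end{thm}

When $k\geq 9$ this yields the exponent of Theorem \ref{mainThm} for the number of classes, again without \cite{OAI}.

\begin{cor}\label{classCor}
If $k\geq 9$, the imaginary quadratic fields with $|D|\leq X$ have in total $\Omega(X^{1/2+\kappa-\epsilon})$ ideal classes of order $g$.
\end{cor}

The proof of Theorem \ref{primeThm} rests on the fact that the squarefree part $\Delta$ of $N$ is very small. We can therefore take our moduli to be $t=(\ell^2-\Delta y^2)/a$ with $a$ small, and a lattice point count shows that this loses very little. For these moduli there is an explicit square root of $N$ modulo $t^2$. Its distribution is governed by exponential sums of length about $y$ to the modulus $y^3$. We are free to choose how $y$ factors, and we choose it so that two differencing steps give a power saving.

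Describing roots of a quadratic congruence by binary quadratic forms is an idea of Gauss, put to analytic use by Hooley \cite{Hooley63}. The differencing is Heath-Brown's $q$-analogue of van der Corput's method \cite{HB78}, which he also used in \cite{HB3}. The closest earlier work on the second obstacle concerns the Pell equation $n^2-dt^2=1$. There the corresponding limit was met by Hooley \cite{Hooley84} and passed by Fouvry \cite{Fouvry}, Bourgain \cite{Bourgain} and Xi \cite{Xi}, the last also by the $q$-analogue. In that problem the roots come from factorizations of $t$, which is not the case when $N$ is not a square.

In Section \ref{moduliSec} we construct the moduli and count them. In Section \ref{expSec} we estimate the exponential sums and solve \eqref{normEq}. In Section \ref{classSec} we turn the solutions into ideal classes and prove the three results above.

\section{A Family of Moduli}\label{moduliSec}

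\subsection{Explicit Square Roots}

Fix $g$ with $k\geq 5$, and fix $\delta>0$. Let $X$ be large, let $m$ be a prime satisfying \eqref{rangeEq}, and let $N=\lambda m^k$. Define
$$
(\Delta,\rho)=\begin{cases}(\lambda m,\ 2m^{(k-3)/2}/\lambda) & \textrm{if $k$ is odd,}\\ (2,\ m^{k/2}) & \textrm{if $k$ is even.}\end{cases}
$$
In both cases
$$
4N=\Delta^3\rho^2,\qquad \Delta>1,\qquad \Delta\mid 2m,\qquad m\mid\rho,
$$
and every prime factor of $\rho$ divides $2m$. We will use the parameters
$$
T=\Bigl(\frac NX\Bigr)^{1/2},\qquad H=\frac{T^2}{N^{1/2}}=\frac{N^{1/2}}{X},
$$
$$
A=\Delta^{1/2}X^{\delta},\qquad Y=\Bigl(\frac{AT}{\Delta}\Bigr)^{1/2},\qquad L=9\Delta^{1/2}Y.
$$
All of them are $X^{O(1)}$, and $H\geq 1$ by \eqref{rangeEq}. The moduli $t$ will have size $T$, so we expect one root in $H$ to be small enough. We record that
\begin{equation}\label{paramEq}
L/A=9YX^{-\delta},\qquad LY=9TX^\delta,\qquad T/H=X^{1/2}.
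\end{equation}
Also $Y^4\geq N/(X\Delta)$, so \eqref{rangeEq} gives
$$
\Bigl(\frac{Y^{1/14}}{H}\Bigr)^{56}\geq \frac{X^{55}}{N^{27}\Delta}\gg\frac{X^{55}}{m^{27k+1}}\geq X^{136\delta}.
$$
Hence
\begin{equation}\label{savingEq}
Y^{1/14}\gg HX^{2\delta}.
\end{equation}
In particular, $Y$ is at least a fixed positive power of $X$.

\begin{defn}
A triple of integers $(a,b,y)$ is admissible if:
\begin{itemize}
\item $A<a\leq 2A$ and $\gcd(a,2m)=1$;
\item $0\leq b<a$ and $b^2\equiv\Delta \pmod a$;
\item $\gcd(y,2am)=1$ and $y=p_1p_2p_3$, where the $p_i$ are primes with
\begin{equation}\label{primesEq}
Y^{1/7}<p_1\leq 2Y^{1/7},\quad Y^{2/7}<p_2\leq 2Y^{2/7},\quad Y^{4/7}<p_3\leq 2Y^{4/7}.
\end{equation}
\end{itemize}
A quadruple of integers $(a,b,y,\ell)$ is admissible if $(a,b,y)$ is admissible and:
\begin{itemize}
\item $L<\ell\leq 2L$, $\ell\equiv by\pmod a$ and $\ell\equiv\Delta+1\pmod 4$;
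\item $\gcd(\ell,y)=1$ and $m\nmid \ell^2-\Delta y^2$.
\end{itemize}
\end{defn}

To an admissible quadruple we attach the integers
$$
t=\frac{\ell^2-\Delta y^2}{a},\qquad P=\ell(3\Delta y^2-\ell^2).
$$
The definition ensures that $\gcd(t,2my)=1$. Since $Y<y\leq 8Y$, we have
\begin{equation}\label{tSizeEq}
8T\leq t\leq 324T,
\end{equation}
and this holds for all real $\ell\in[L,2L]$. In Sections \ref{moduliSec} and \ref{expSec} a bar denotes a multiplicative inverse. In a fraction, the inverse is taken modulo the denominator.

\begin{lem}\label{rootLem}
For an admissible quadruple, let $\nu\equiv\rho P\,\overline{4y^3}\pmod{t^2}$. Then $\nu^2\equiv N\pmod{t^2}$. Furthermore,
$$
P\,\overline{t^2}\equiv -a^2\bigl(\bar\ell-\Delta y^2\bar\ell^{\,3}\bigr)\pmod{y^3}.
$$
\end{lem}
\begin{proof}
The identity
$$
P^2-4\Delta^3y^6=(\ell^2-\Delta y^2)^2(\ell^2-4\Delta y^2)
$$
shows that $P^2\equiv 4\Delta^3y^6\pmod{t^2}$. Hence $4\nu^2\equiv\Delta^3\rho^2=4N$, and the first claim follows because $t$ is odd.

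For the second claim we work modulo $y^3$ and put $x=\Delta y^2\bar\ell^{\,2}$, so that $x^2\equiv 0$. Then
$$
P\,\overline{t^2}\equiv -a^2\bar\ell\,(1-3x)\overline{(1-x)^2}\equiv -a^2\bar\ell\,(1-3x)(1+2x)\equiv -a^2\bar\ell\,(1-x).
$$
\end{proof}

\subsection{Counting the Moduli}

We need to know that there are many admissible quadruples, and that they do not repeat any modulus too often.

\begin{lem}\label{supplyLem}
There are $\Omega(AYX^{-\epsilon})$ admissible triples. Each of them extends to $\Theta(YX^{-\delta})$ admissible quadruples.
\end{lem}
\begin{proof}
Let $\chi$ be the character modulo $8m$ with $\chi(p)=(\frac{\Delta}{p})$ for $p\nmid 2m$. It is non-principal and has conductor at most $4\Delta$. For $a$ prime to $2m$, the number of choices of $b$ is $r(a)=\prod_{p|a}(1+\chi(p))$. Comparing Euler factors gives
$$
\sum_{\gcd(a,2m)=1}\frac{r(a)}{a^s}=\frac{\zeta(s)L(s,\chi)}{\zeta(2s)}\prod_{p|2m}(1+p^{-s})^{-1}.
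$$
Fix a non-zero smooth function $\phi$ supported in $(1,2)$ with $0\leq\phi\leq 1$. We apply Mellin inversion to $\sum_{\gcd(a,2m)=1} r(a)\phi(a/A)$ and move the contour to $\Re s=3/4$. By Siegel's bound $L(1,\chi)\gg\Delta^{-\epsilon}$, the pole at $s=1$ contributes $\Omega(AX^{-\epsilon})$. On the new line we have the convexity bound $L(s,\chi)=O((\Delta|s|)^{1/8+\epsilon})$; see \cite[Chapter 5]{IK} for both facts. The integral there is thus
$$
O(A^{3/4}\Delta^{1/8+\epsilon})=O(AX^{-\delta/4+\epsilon}).
$$
So there are $\Omega(AX^{-\epsilon})$ pairs $(a,b)$. Only $O(1)$ prime factors of $am$ exceed $Y^{1/7}$, so each pair admits $\Omega(Y/\log^3Y)$ values of $y$.

For a given triple, $\ell$ runs over one class modulo $4a$ in $(L,2L]$, which has $\Theta(YX^{-\delta})$ members by \eqref{paramEq}. From these we must remove one class modulo each $p_i$ and at most two classes modulo $m$. These four primes do not divide $4a$, and they tend to infinity with $X$, as does $YX^{-\delta}$. So the proportion removed is $o(1)$.
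\end{proof}

Call a non-zero vector of a lattice primitive if it is not a multiple of a shorter lattice vector by an integer. We use the following bound in the form given by Kane \cite[Lemma 5]{Kane}; see also Heath-Brown \cite{HB84}.

\begin{lem}\label{latticeLem}
A convex polygon of area $S$ that is symmetric about the origin contains $O(1+S/U)$ primitive vectors of any plane lattice of covolume $U$.
\end{lem}

\begin{lem}\label{multLem}
Each value of $t$ arises from $O(X^{\delta+\epsilon})$ admissible quadruples.
\end{lem}
\begin{proof}
If $(a,b,y,\ell)$ gives $t$, then $\ell\equiv uy\pmod t$ for some $u$ with $u^2\equiv\Delta\pmod t$. Since $\gcd(t,2\Delta)=1$, there are $O(X^\epsilon)$ such $u$ modulo $t$. For each of them the congruence defines a lattice of covolume $t$. The pair $(\ell,y)$ is a primitive vector of this lattice in the box $|\ell|\leq 2L$, $|y|\leq 8Y$. By Lemma \ref{latticeLem} and \eqref{paramEq}, there are $O(1+LY/T)=O(X^\delta)$ of these. Finally, $\ell$, $y$ and $t$ determine $a$, and then $b\equiv\ell\bar y\pmod a$.
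\end{proof}

\section{Exponential Sums}\label{expSec}

\subsection{Short Sums to Cube Moduli}

Write $e(x)=e^{2\pi ix}$. The sums below have length at most the cube root of the modulus, so completing them directly gives nothing. We first difference twice, with shifts divisible by $y/p_1$ and by $y/p_2$. This lowers the modulus from $y^3$ to $yp_1p_2$.

\begin{lem}\label{sumLem}
Let $Y$ be large and let $y=p_1p_2p_3$ be as in \eqref{primesEq}. Let $C,C'$ be integers with $\gcd(C,y)=1$. Let $I$ be an arithmetic progression of at most $y$ integers whose common difference is prime to $y$. Then
$$
S:=\sum_{\substack{z\in I\\ \gcd(z,y)=1}}e\Bigl(\frac{C\bar z}{y^3}+\frac{C'\bar z^3}{y}\Bigr)=O(Y^{13/14}\log Y).
$$
\end{lem}
\begin{proof}
Suppose that $|F|\leq 1$ and that $F$ is supported on at most $y$ consecutive integers. Let $p$ be a prime factor of $y$. Splitting into classes modulo $y/p$ and applying Cauchy's inequality gives
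\begin{equation}\label{diffEq}
\Bigl|\sum_jF(j)\Bigr|^2\leq\frac{y^2}{p}+\frac yp\sum_{0<|r|<p}\Bigl|\sum_jF(j+ry/p)F(j)^*\Bigr|,
\end{equation}
where $*$ denotes complex conjugation.

Write the members of $I$ as $z=z_0+qj$, where $q$ is the common difference. We apply \eqref{diffEq} with $p=p_1$, and then apply it to each inner sum $S(r_1)$ with $p=p_2$. This gives
\begin{align}
|S|^2&\leq\frac{y^2}{p_1}+\frac{y}{p_1}\sum_{0<|r_1|<p_1}|S(r_1)|,\label{firstEq}\\
|S(r_1)|^2&\leq\frac{y^2}{p_2}+\frac{y}{p_2}\sum_{0<|r_2|<p_2}|S(r_1,r_2)|.\label{secondEq}
\end{align}
Put $u=qr_1y/p_1$ and $v=qr_2y/p_2$. The sum $S(r_1,r_2)$ runs over those $j$ in an interval of at most $y$ integers for which $z$, $z+u$, $z+v$ and $z+u+v$ are prime to $y$. Its phase is the second difference of the original phase, with steps $u$ and $v$.

Each $p_i$ divides $u$ or $v$, so the second difference of $\bar z^3$ vanishes modulo $y$. The second difference of $1/z$ is $uvR(z)$, where
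$$
R(z)=\frac{2z+u+v}{z(z+u)(z+v)(z+u+v)}.
$$
Hence the phase of $S(r_1,r_2)$ is $Cq^2r_1r_2R(z)/Q$, with $R(z)$ evaluated modulo
$$
Q=p_1^2p_2^2p_3=\Theta(Y^{10/7}).
$$
We complete the sum modulo $Q$, noting that $Q\geq y$. This bounds $S(r_1,r_2)$ by $O(\log Q)$ times the largest complete sum with a linear twist. By the Chinese Remainder Theorem, such a complete sum is a product of three sums
$$
\Sigma(Q')=\sum_{z \bmod Q'}e\Bigl(\frac{cR(z)+\omega z}{Q'}\Bigr),\qquad Q'\in\{p_1^2,p_2^2,p_3\}.
$$
Here $z$ is restricted so that the denominator of $R$ is invertible, $\omega$ is an integer, and $c$ is $r_1r_2$ times a unit modulo $Q'$. Since $p_1<p_2<p_3$, the number $c$ is itself a unit unless $Q'=p_1^2$ and $p_1\mid r_2$. In that case we use the trivial bound $p_1^2$. We now treat the other cases.

Modulo $p_3$ we have $u\equiv v\equiv 0$, so $R(z)\equiv 2\bar z^3$. Weil's bound gives $\Sigma(p_3)=O(p_3^{1/2})$.

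Modulo $p=p_1$ we have $v\equiv 0$ and $u\not\equiv 0$, so $R$ reduces to $\bar u(z^{-2}-(z+u)^{-2})$. The terms of $\Sigma(p^2)$ in a given class modulo $p$ sum to zero unless $cR'(z)+\omega\equiv 0\pmod p$. After clearing denominators this condition reads
$$
2c\bar u\bigl(z^3-(z+u)^3\bigr)+\omega z^3(z+u)^3\equiv 0\pmod p.
$$
The polynomial has degree at most $6$, and its constant term $-2cu^2$ is non-zero. Therefore $|\Sigma(p_1^2)|\leq 6p_1$. Exchanging $u$ and $v$ gives $|\Sigma(p_2^2)|\leq 6p_2$.

Altogether,
$$
S(r_1,r_2)=O\bigl(\gcd(r_2,p_1)\,Q^{1/2}\log Q\bigr).
$$
The sum of $\gcd(r_2,p_1)$ over $0<|r_2|<p_2$ is at most $4p_2$. So \eqref{secondEq} gives $|S(r_1)|^2=O(Y^{12/7}\log Y)$, and then \eqref{firstEq} gives $|S|^2=O(Y^{13/7}\log Y)$.
\end{proof}

\subsection{Solving the Norm Equation}

\begin{prop}\label{solutionsProp}
For $m$ a prime satisfying \eqref{rangeEq}, equation \eqref{normEq} has $\Omega(X^{1/2-\epsilon})$ solutions in positive integers $n,d,t$ with $m\nmid n$ and $4d\leq X$.
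\end{prop}
\begin{proof}
Fix a non-zero smooth function $w$ supported in $(0,1)$ with $0\leq w\leq 1$, and let $\hat w(\xi)=\int w(x)e(-x\xi)\,dx$. For an admissible triple, define
$$
W(a,b,y)=\sum_\ell\ \sum_{\substack{n\equiv\nu \ (\mathrm{mod}\ t^2)\\ m\nmid n}}w(n/N^{1/2}).
$$
Here $\ell$ runs over the integers that complete the triple to an admissible quadruple, and $\nu$ is given by Lemma \ref{rootLem}. We claim that
\begin{equation}\label{claimEq}
W(a,b,y)=\Omega(YX^{-\delta}/H).
\end{equation}

The inner sum is the sum over all $n\equiv\nu$, less the sum over those divisible by $m$. Let $\mu\in\{1,m\}$. Since $\gcd(\mu,t)=1$, Poisson summation gives
\begin{equation}\label{poissonEq}
\sum_{\substack{n\equiv\nu\ (\mathrm{mod}\ t^2)\\ \mu|n}}w\Bigl(\frac{n}{N^{1/2}}\Bigr)=\frac{N^{1/2}}{\mu t^2}\sum_{h}\hat w\Bigl(\frac{hN^{1/2}}{\mu t^2}\Bigr)e\Bigl(\frac{h\bar\mu\nu}{t^2}\Bigr).
\end{equation}
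By \eqref{tSizeEq} and Lemma \ref{supplyLem}, the terms with $h=0$ contribute
\begin{equation}\label{mainTermEq}
\Bigl(1-\frac1m\Bigr)\hat w(0)\sum_\ell\frac{N^{1/2}}{t^2}=\Omega(YX^{-\delta}/H)
\end{equation}
to $W(a,b,y)$.

Now fix $\mu$ and $h\neq 0$, and put $B=h\rho/\mu$. This is an integer because $m\mid\rho$, and $h\bar\mu\nu\equiv BP\,\overline{4y^3}\pmod{t^2}$. As $4$, $y^3$ and $t^2$ are pairwise coprime,
$$
\frac{\overline{4y^3}}{t^2}\equiv\frac{1}{4y^3t^2}-\frac{\overline{y^3t^2}}{4}-\frac{\overline{4t^2}}{y^3}\pmod 1.
$$
We multiply this by $BP$. The middle term is then independent of $\ell$ modulo $1$, because $\ell$ is fixed modulo $4$ and $a$ is odd. We evaluate the last term by Lemma \ref{rootLem}. Thus, up to a constant factor of modulus one, the $h$-th term on the right of \eqref{poissonEq} is
$$
\Psi(\ell)\,e\Bigl(\frac{C\bar\ell}{y^3}-\frac{C\Delta\bar\ell^{\,3}}{y}\Bigr),
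$$
where $C\equiv \bar 4Ba^2\pmod{y^3}$ and
$$
\Psi(\ell)=\frac{N^{1/2}}{\mu t^2}\,\hat w\Bigl(\frac{hN^{1/2}}{\mu t^2}\Bigr)\,e\Bigl(\frac{h\rho P}{4\mu y^3t^2}\Bigr).
$$

Regard $t$, $P$ and $\Psi$ as functions of a real variable $\ell\in[L,2L]$. We have $N^{1/2}/t^2=\Theta(1/H)$. Since $P=O(\Delta^{3/2}Y^3)$ and $\rho\Delta^{3/2}=2N^{1/2}$, we also have $\rho P/(y^3t^2)=O(1/H)$. Both functions have derivative $O(1/(HL))$. The rapid decay of $\hat w$ and $\hat w'$ now gives
$$
\sup|\Psi|+\int_L^{2L}|\Psi'(\ell)|\,d\ell=O(\psi_h),\qquad \psi_h:=\frac{1}{\mu H}\Bigl(1+\frac{|h|}{\mu H}\Bigr)^{-2}.
$$
For any positive integer $j$, comparison with an integral shows that the sum of $\psi_h$ over the non-zero multiples $h$ of $j$ is at most $2/j$.

Suppose that $\gcd(h,y)=1$, so that $\gcd(C,y)=1$. Apart from the condition $\gcd(\ell,y)=1$, the range of $\ell$ is a progression of difference $4a$ with at most two progressions of difference $4am$ removed. Each of these has fewer than $y$ terms. By Lemma \ref{sumLem} and partial summation, the sum over $\ell$ is $O(\psi_hY^{13/14}\log Y)$. If instead some $p_i$ divides $h$, we use the trivial bound $O(\psi_hY)$. The total contribution of all $h\neq 0$ is therefore
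$$
O(Y^{13/14}\log Y+Y/p_1)=O(Y^{13/14}\log Y).
$$
By \eqref{savingEq} this is $O(YX^{-2\delta}H^{-1}\log X)$, which is of smaller order than \eqref{mainTermEq}. This proves \eqref{claimEq}.

We sum \eqref{claimEq} over admissible triples. By Lemma \ref{supplyLem} and \eqref{paramEq}, the result is
$$
\Omega(AY^2X^{-\delta-\epsilon}/H)=\Omega(TX^{\delta-\epsilon}/H)=\Omega(X^{1/2+\delta-\epsilon}).
$$
By Lemma \ref{multLem}, any one pair $(n,t)$ contributes $O(X^{\delta+\epsilon})$ to this total. So $\Omega(X^{1/2-\epsilon})$ distinct pairs occur. Each has $0<n<N^{1/2}$, $m\nmid n$ and $t^2\mid N-n^2$. Finally, $d=(N-n^2)/t^2\leq X/64$ by \eqref{tSizeEq}.
\end{proof}

\section{Class Groups}\label{classSec}

From now on a bar denotes complex conjugation.

\subsection{Ideals of Order $g$}

The passage from \eqref{normEq} to ideal classes is classical. We have not arranged for $d$ to be squarefree, so we check directly that the order is rarely smaller than $g$.

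\begin{proof}[Proof of Theorem \ref{primeThm}]
Take a solution from Proposition \ref{solutionsProp}. Let $K=\Q(\sqrt{-d})$, so that $|D|\leq 4d\leq X$, and let $\alpha=n+t\sqrt{-d}$. A given field has $O(1)$ integers of norm $N=\lambda m^k$. Each of them determines $n$, and then leaves $O(X^\epsilon)$ choices for the divisor $t$ of $N-n^2$. Hence we obtain $\Omega(X^{1/2-\epsilon})$ distinct fields.

Since $m\nmid\alpha+\bar\alpha=2n$, no prime above $m$ divides both $\alpha$ and $\bar\alpha$. So $m$ splits as $\fm\bar\fm$, where $\fm\mid\alpha$ and $\bar\fm\nmid\alpha$. If $\lambda=1$, then $(\alpha)=\fm^g$. If $\lambda=2$, then $(\alpha)=\fp\fm^k$ with $\fp$ of norm $2$. In this case $\fp$ also divides $\bar\alpha=2n-\alpha$, so $\bar\fp=\fp$ and $\fm^g=(\alpha^2/2)$. Either way, the order $f$ of the class of $\fm$ divides $g$.

Suppose that $f<g$. We claim that $K$ contains a non-real integer of norm $\lambda m^j$ for some $0\leq j\leq k/3$.
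\begin{itemize}
\item If $\lambda=1$, then $g$ is odd and $f\leq k/3$. We take a generator of $\fm^f$.
\item If $\lambda=2$ and $f\mid k$, then $\fp$ is principal. We take a generator of $\fp$.
\item If $\lambda=2$ and $f\nmid k$, then $f=2j$, where $k/j$ is an odd integer greater than $1$. The ideals $\fm^j$ and $\fm^k$ then lie in the same class. We take a generator of $\fp\fm^j$.
\end{itemize}
None of these generators is real, since its ideal either has norm $2$ or is not fixed by conjugation. A non-real quadratic integer determines its field through its norm and trace, and here the trace is $O(m^{k/6})$. So $f<g$ occurs in only $O(m^{k/6})=O(X^{55/162})$ fields. As $55/162<1/2$, we may discard them.
\end{proof}

\subsection{Torsion Upper Bounds}

We use absolute logarithmic heights. For a number field $F$, put $d(F)=\log|\mathrm{Disc}(F)|/[F:\Q]$. We need only the case of Vojta's inequality with empty boundary, in the form recorded in \cite[Theorem $V_0$]{ZZ}.

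\begin{thm}[\cite{OAI} Theorem A]\label{vojtaThm}
Let $V$ be a smooth, geometrically integral projective variety over $\Q$, with canonical class $K_V$ and an ample line bundle $\mathcal L$. For every $r\geq 1$ and $\eta>0$ there is a proper closed subset $Z\subset V$ such that
$$
h_{K_V}(x)\leq d(\Q(x))+\eta h_{\mathcal L}(x)+O(1)
$$
for all algebraic points $x\notin Z$ with $[\Q(x):\Q]\leq r$.
\end{thm}

The next Proposition is the imaginary quadratic case of the torsion conjecture for class groups, which goes back to Brumer and Silverman \cite{BS}. We claim no novelty for it. Kimura \cite[Section 1 and Remark 7.2]{Kimura} reports that Alp\"oge has announced the conjecture for all number fields. As we know of no written proof, we deduce the case we need from Theorem \ref{vojtaThm}. Applying Vojta's inequality on a blow-up to control common divisors is an idea of Silverman \cite{Sil05}.

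\begin{prop}\label{torsionProp}
If $K$ is an imaginary quadratic field of discriminant $D$, then $|\Cl(K)[g]|=O(|D|^\epsilon)$.
\end{prop}

We attach a point on the unit circle to each class. These points are all congruent modulo the ramified primes, and the height inequality then prevents many of them from being close together.

\begin{proof}
In each class of $\Cl(K)[g]$ choose an integral ideal $\fa$ of norm at most $|D|^{1/2}$. Choose $\alpha$ with $(\alpha)=\fa^g$, choose $\beta$ with $\beta^g=\alpha/\bar\alpha$, and put $z=\beta^{2g}\in K$. The number $z$ determines the ideal $\fa/\bar\fa$, and hence the class of $\fa^2$. Genus theory gives $|\Cl(K)[2]|=O(|D|^\epsilon)$, so it suffices to bound the number of distinct values of $z$.

All conjugates of $\beta$ have absolute value $1$, and $\beta$ generates the extension of $\fa/\bar\fa$ to $K(\beta)$. Hence
\begin{equation}\label{heightEq}
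h(\beta)\leq\tfrac14\log|D|.
\end{equation}
At a ramified prime $\fp$ of $K$, the number $\alpha/\bar\alpha$ is a unit and is congruent to its conjugate, which is its inverse. So $z\equiv 1\pmod\fp$.

Fix $s\geq 3$, and let $\Gamma\subset(\PP^1)^s$ be the curve $x_1^{2g}=\cdots=x_s^{2g}$. Its geometric components are smooth. They meet only at $(0,\dots,0)$ and $(\infty,\dots,\infty)$, where their tangent directions are distinct. Blow up these two points, so that the strict transform of $\Gamma$ is smooth, and then blow up this strict transform. We obtain a smooth projective variety $\pi:V\to(\PP^1)^s$ over $\Q$ with
\begin{equation}\label{canonicalEq}
K_V=\pi^*\mathcal O(-2,\dots,-2)+(s-1)E_0+(s-2)E.
\end{equation}
Here $E_0$ is the pullback of the exceptional divisor of the first blow-up, and $E$ is the exceptional divisor of the second. We take $\mathcal L$ to be an ample bundle of the form $\pi^*\mathcal O(c,\dots,c)$ minus an effective exceptional divisor.

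Take any $s$ of our numbers $\beta_1,\dots,\beta_s$, with $z_1,\dots,z_s$ not all equal, and put $\theta=\max_i|z_i-z_1|$. They define a point $x$ of $V$ outside $E_0\cup E$. The field $K(\beta_1,\dots,\beta_s)$ has degree at most $2g^s$. It is unramified over $K$ away from $g$, because all valuations of $\alpha_i/\bar\alpha_i$ are multiples of $g$. Therefore
$$
d(\Q(x))\leq\tfrac12\log|D|+O(1).
$$
By \eqref{heightEq}, we can choose $\eta$ depending only on $g$ and $s$ so that $\eta h_{\mathcal L}(x)\leq\frac12\log|D|+O(1)$. Theorem \ref{vojtaThm} then gives
\begin{equation}\label{upperEq}
h_{K_V}(x)\leq\log|D|+O(1)
\end{equation}
unless $x\in Z$, where $Z$ does not depend on $K$.

For a lower bound we use local heights, as in \cite{Sil87}. The inverse image of the subscheme $\Gamma$ in $V$ is the divisor $E+2gE_0$. At a place $v$ where $|\beta_i|_v=1$ for all $i$, the local height of $E_0$ is zero, and so that of $E$ is $-\log\max_i|z_i-z_1|_v$. At every place both local heights are non-negative. These statements hold up to errors whose weighted sum over all places is $O(1)$. Keeping only the archimedean places and the places dividing $D$, we find that $h_{E_0}(x)\geq -O(1)$ and
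$$
h_E(x)\geq\log(1/\theta)+\tfrac12\sum_{p|D}\log p-O(1)=\log(1/\theta)+\tfrac12\log|D|-O(1).
$$
With \eqref{heightEq} and \eqref{canonicalEq}, this gives
$$
h_{K_V}(x)\geq(s-2)\log(1/\theta)-\log|D|-O(1).
$$
Comparing with \eqref{upperEq}, we see that $\theta\geq c_0|D|^{-2/(s-2)}$ whenever $x\notin Z$. Here $c_0>0$ depends only on $g$ and $s$.

Choose a non-zero polynomial $G(z_1,\dots,z_s)$, independent of $K$, that vanishes whenever the $z_i$ are all equal or $x\in Z$. This is possible because the image of $Z$ under $\pi$, followed by the $2g$-th power map, has dimension less than $s$. Suppose that an arc of the unit circle of length less than $c_0|D|^{-2/(s-2)}$ contained more than $\deg G$ distinct values of $z$. Then $G$ would be non-zero at some $s$-tuple of these values, contradicting the lower bound for $\theta$. So there are $O(|D|^{2/(s-2)})$ values of $z$ in all. Taking $s$ large finishes the proof.
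\end{proof}

\subsection{Counting Fields}

It remains to sum Theorem \ref{primeThm} over $m$.

\begin{proof}[Proof of Theorem \ref{mainThm} and Corollary \ref{classCor}]
Fix $0<\delta<\kappa-2/k$ and put $M=X^{\kappa-\delta}$. For an imaginary quadratic field $K$, let $c_g(K)$ be the number of ideal classes of order $g$. Let $J(K)$ be the number of primes $m\in(M/2,M]$ that split in $K$ into ideals whose classes have order $g$. By Theorem \ref{primeThm},
\begin{equation}\label{totalEq}
\sum_{|D|\leq X}J(K)=\Omega(MX^{1/2-\epsilon}).
\end{equation}

Fix an ideal class, and let $\fb$ be an integral ideal in the inverse class. Then $\fb$ is a lattice in $\mathbb C$ of covolume $\frac12|D|^{1/2}\mathrm N(\fb)$. If $\fm$ is a split prime of norm at most $M$ in our class, then $\fm\fb=(\gamma)$ for a primitive vector $\gamma\in\fb$ with $|\gamma|^2\leq M\,\mathrm N(\fb)$. We apply Lemma \ref{latticeLem} to a square around this disc and sum over the classes of order $g$. This gives
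\begin{equation}\label{perFieldEq}
J(K)=O\bigl(c_g(K)(1+M|D|^{-1/2})\bigr).
\end{equation}

Suppose first that $k\geq 9$, so that $\kappa<1/4$. Since $J(K)\leq M$, the fields with $|D|\leq M^2$ contribute at most $M^3$ to \eqref{totalEq}, which is negligible. For the other fields \eqref{perFieldEq} gives $J(K)=O(c_g(K))$. Hence
$$
\sum_{|D|\leq X}c_g(K)=\Omega(X^{1/2+\kappa-\delta-\epsilon}).
$$
As $\delta$ can be arbitrarily small, this proves Corollary \ref{classCor}.

Now let $k\geq 5$, so that $\kappa<1/2$. By Proposition \ref{torsionProp} we have $c_g(K)=O(X^\epsilon)$, and so \eqref{perFieldEq} gives
$$
\sum_{|D|\leq X}J(K)=O\Bigl(X^\epsilon\cN_g(X)+X^\epsilon\sum_{|D|\leq M^2}\frac{M}{|D|^{1/2}}\Bigr)=O\bigl(X^\epsilon\cN_g(X)+X^\epsilon M^2\bigr).
$$
The last term is negligible in comparison with \eqref{totalEq}. Therefore $\cN_g(X)=\Omega(X^{1/2+\kappa-\delta-\epsilon})$, and Theorem \ref{mainThm} follows on taking $\delta$ small.
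\end{proof}

\section{Conclusion}

We have shown that $\cN_g(X)$ grows faster than $X^{1/2+2/k}$ by a power of $X$ whenever $k\geq 5$. Our constants are ineffective, because of Siegel's theorem and the form in which we use Theorem \ref{vojtaThm}.

The value of $\kappa$ comes from the exponent $13/14$ in Lemma \ref{sumLem}, and a better exponent there would improve all three of our results. However, even square-root cancellation in those sums would leave $\kappa$ of order $1/g$. To approach Conjecture \ref{CLConj} for large $g$, one would have to find classes of order $g$ that contain no ideal of small norm.

\end{document}
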